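\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bX}{\mathbf{X}}
\newcommand{\APS}{\mathsf{APS}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\soc}{\mathrm{sc}}

\title{Weighted PROPX Allocations for Indivisible Chores\\ from a Single Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $m$ indivisible chores can be divided among $n$ agents with additive costs and arbitrary shares so that the result is weighted \emph{proportional up to any item} (PROPX), and that this can be done in polynomial time.
The algorithm repeats one move: it takes any chore that is unallocated or that witnesses a violation of PROPX, and passes it to the cheapest agent who has not exceeded her share.
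It stops within $nm$ moves, and its stopping condition is the conclusion of the theorem.
The proof uses no sorting, no reduction to identical orderings and no recursion on smaller instances.
The known guarantees on the AnyPrice share and on social cost follow for the same algorithm.
\end{abstract}

\section{Introduction}

Proportionality asks that no agent bear more than her share of the total burden, as measured by her own costs.
One indivisible chore and two agents already make this impossible.
\emph{Proportionality up to any item} (PROPX) asks instead that each agent be within her share once any one of her chores is removed.
The analogous requirement for goods cannot always be met \cite{AMS}.
For chores it can, as shown by Moulin \cite{Moulin} and by Li, Li and Wu \cite{LLW}.
The main theorem of the latter paper covers \emph{asymmetric} agents, whose shares differ, and gives a polynomial-time algorithm.

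The earlier proofs work to ensure that a chore, once awarded for good, never causes a violation later.
They do so either by transforming the instance so that all agents rank the chores alike, or by completing one agent's bundle at a time and recursing.
We observe that violations need not be prevented at all.
They can be repaired one chore at a time, in any order.

\subsection{Main Results}

Our contribution is a new proof of the following result, which is Theorem 4.1 in the March 2021 version of \cite{LLW} and Theorem~\ref{thm:main} below.
Zero costs and zero shares are allowed, and the removed item may have cost zero.

\medskip\noindent
{\bf Result 1} (Weighted PROPX){\bf .}
\emph{For additive costs and arbitrary shares, a weighted PROPX allocation exists and can be found in polynomial time.}
\medskip

The whole argument is the proof of Lemma~\ref{lem:main}, which relies on no outside result.
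We then check that the simplification keeps the other guarantees that \cite{LLW} gives for its weighted PROPX algorithm (Corollaries~\ref{cor:aps} and~\ref{cor:pof}).

\medskip\noindent
{\bf Result 2} (APS and Social Cost){\bf .}
\emph{For positive shares, the same allocation is a $2$-approximation of the AnyPrice share (APS).
Its social cost is within a factor $n$ of the optimum for equal shares, and within a factor $m$ when the agents rank the chores alike.}
\medskip

The separate results of \cite{LLW} on envy-freeness, maximin shares and ordinal algorithms are not treated here.

\subsection{Other Related Works}\label{sec:related}

Li, Li and Wu \cite{LLW} proceed in two stages.
For instances with an identical ordering (IDO), their \emph{bid-and-take} algorithm goes through the chores from most to least costly and gives each to the cheapest agent who has not exceeded her share.
A general instance is first converted to an IDO instance, and the solution is converted back by a picking sequence, following a technique of Bouveret and Lema\^{\i}tre \cite{BL}.
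Our choice of recipient and the counting inequality \eqref{eq:count} both come from bid-and-take.

The simplest earlier proof known to us follows Moulin's algorithm \cite{Moulin}, extended to unequal shares by Aziz, Li, Moulin, Wu and Zhu \cite{ALMWZ}.
We recall it from memory, so details may differ from the printed versions.
It runs in rounds.
Each round tentatively gives every remaining chore to its cheapest remaining agent.
If nobody exceeds her share, the algorithm ends.
Otherwise one such agent keeps her costliest chores, just enough of them to exceed her share, and leaves; the others recurse on what is left.
The idea that an overloaded agent may release her surplus is due to this line of work.
Our termination argument is the familiar one for deferred acceptance \cite{GS}, with chores in the role of proposers.
Section~\ref{sec:compare} compares the proofs.

On the negative side, Aziz and Li \cite{AL} recently showed that weighted PROPX can be incompatible with Pareto optimality even when all costs are positive.

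\section{Model and Solution Concepts}

Let $N$ be a set of $n$ agents and $M$ a set of $m$ chores, also called items.
Agent $i$ has a cost $c_i(e)\ge 0$ for each item $e$, and $c_i(S)=\sum_{e\in S}c_i(e)$ for $S\subseteq M$.
She also has a share $s_i\ge 0$, where $\sum_{i\in N}s_i=1$.
A \emph{partial allocation} is a tuple $\bX=(X_1,\dots,X_n)$ of disjoint subsets of $M$.
It is an \emph{allocation} if these subsets cover $M$.
Its \emph{social cost} is $\soc(\bX)=\sum_{i\in N}c_i(X_i)$.

\begin{definition}[WPROPX]
An allocation $\bX$ is weighted proportional up to any item (WPROPX) if $c_i(X_i\setminus\{e\})\le s_i\cdot c_i(M)$ for all $i\in N$ and $e\in X_i$.
PROPX is the case of equal shares.
\end{definition}

If $c_i(M)=0$ for some $i$, giving her all items is WPROPX.
Otherwise we may divide each $c_i$ by $c_i(M)$ without affecting the definition.
So, as in \cite{LLW}, we assume $c_i(M)=1$ for every $i$.

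\section{Computing Weighted PROPX Allocations}

\subsection{Bid-and-Pass Algorithm}

In a partial allocation $\bX$, call agent $i$ \emph{active} if $c_i(X_i)\le s_i$.
Call item $e$ \emph{loose} if it is unallocated, or if its holder $i$ has $c_i(X_i\setminus\{e\})>s_i$.
By definition, $\bX$ is a WPROPX allocation exactly when no item is loose.

\begin{algorithm}[ht]
\caption{\textsf{The Bid-and-Pass Algorithm}}\label{alg:main}
Start with all bundles empty.

\While{some item $e$ is loose}{
Move $e$ to an active agent $k$ with the smallest $c_k(e)$.
}
\end{algorithm}

The loose item is chosen arbitrarily, and ties are broken arbitrarily.

\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} always has an active agent available.
It stops after at most $nm$ moves, with a WPROPX allocation of social cost at most $1$.
\end{lemma}

\begin{proof}
An agent loses an item only if she is inactive without it.
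Hence \emph{an inactive agent stays inactive}.

At the start all agents are active.
Consider the state just after a move, and let $k$ be the recipient of that move.
She was active when it began, and hence at every earlier move too.
So every allocated item costs its holder at most what it costs $k$, and
\begin{equation}\label{eq:count}
\sum_{i\in N}c_i(X_i)\;\le\;\sum_{i\in N}c_k(X_i)\;\le\;c_k(M)\;=\;1\;=\;\sum_{i\in N}s_i .
\end{equation}
Thus the social cost is at most $1$, and some agent is still active.

An agent who loses an item is inactive from then on, so no agent receives the same item twice.
Therefore the algorithm stops within $nm$ moves, and when it does, no item is loose.
\end{proof}

If the values $c_i(X_i)$ are stored, each move takes $O(n+m)$ additions, subtractions and comparisons.
The only numbers computed are sums of one agent's costs over subsets of $M$, which have polynomial length for rational input.
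This completes the proof of the main theorem.

\begin{theorem}\label{thm:main}
Every weighted instance has a WPROPX allocation, and Algorithm~\ref{alg:main} finds one in polynomial time.
\end{theorem}

\subsection{Comparison with Earlier Proofs}\label{sec:compare}

Both algorithms described in Section~\ref{sec:related} can be read as carefully scheduled runs of Algorithm~\ref{alg:main} in which no allocated item ever becomes loose.
On an IDO instance, bid-and-take is the run that takes the items in decreasing order of cost.
The output of the round-based algorithm comes from the run that hands out the final bundles one after another, with suitable tie-breaking.
Lemma~\ref{lem:main} shows that every run succeeds, so the work of finding a good schedule can be dropped.

Compared with \cite{LLW}, this removes the IDO instance, the picking sequence that leads back from it, and the item-by-item comparison proving that WPROPX survives the conversion.

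Compared with the round-based proof, it removes three things:
\begin{itemize}
\item the construction of a departing agent's bundle, and the check that this bundle is fair;
\item the residual instances, with the rescaling or strengthened hypothesis needed to recurse on them;
\item the case distinction between a round in which an agent departs and the last round.
\end{itemize}
In their place stands the one-sentence bound on the number of moves.
Fairness needs no argument, since it is the stopping condition.
The round-based proof is itself short, so this second saving is the smaller one.
All three proofs rest on an inequality of the form \eqref{eq:count}.

\subsection{AnyPrice Share Fair Allocation}

The AnyPrice share was introduced in \cite{BEF} and adapted to chores in \cite{LLW}.

\begin{definition}[APS]
Let $r$ range over nonnegative additive reward functions on $M$ with $r(M)=1$. Then
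\[
\APS_i=\max_{r}\ \min\{c_i(S): S\subseteq M,\ r(S)\ge s_i\}.
\]
\end{definition}

The following deduction is that of \cite{LLW}.

\begin{corollary}\label{cor:aps}
If all shares are positive, the output of Algorithm~\ref{alg:main} satisfies $c_i(X_i)\le 2\cdot\APS_i$ for every $i$.
\end{corollary}

\begin{proof}
Taking $r=c_i$ gives $\APS_i\ge s_i$.
Placing the whole reward on an item $e$ gives $\APS_i\ge c_i(e)$.
If $X_i$ is empty there is nothing to prove.
Otherwise, for any $e\in X_i$, WPROPX gives $c_i(X_i)\le s_i+c_i(e)\le 2\cdot\APS_i$.
\end{proof}

Agents with share zero can be given empty bundles and removed beforehand.

\section{Price of Fairness}

Let $\opt=\sum_{e\in M}\min_{i\in N}c_i(e)$ be the least social cost of any allocation.
The bounds below use the arguments of \cite{LLW}.
They apply directly, because Algorithm~\ref{alg:main} runs on the original costs.

\begin{corollary}\label{cor:pof}
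The output $\bX$ of Algorithm~\ref{alg:main} satisfies $\soc(\bX)\le n\cdot\opt$ if the shares are equal, and $\soc(\bX)\le m\cdot\opt$ if the instance is IDO.
\end{corollary}

\begin{proof}
Let the shares be equal.
If $\opt>1/n$, use $\soc(\bX)\le 1$.
Suppose $\opt\le 1/n$.
A move made while all agents are active gives an item to its cheapest agent overall.
After any sequence of such moves, each agent's cost is at most $\opt\le 1/n$, so all are still active.
Hence every move is of this kind, and $\soc(\bX)=\opt$.

In an IDO instance, some item is the costliest for all agents, and it costs each of them at least $1/m$.
So $\soc(\bX)\le 1\le m\cdot\opt$.
\end{proof}

The examples in \cite{LLW} show that both factors are optimal up to a constant.

\section{Conclusion}

Weighted PROPX allocations of chores are produced by one rule, applied in any order: move a loose item to the cheapest active agent.
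Its analysis needs only that inactivity is permanent and that the last recipient's costs bound everyone else's.
The order of the moves remains free, and it would be interesting to know whether a suitable order yields further fairness guarantees.

\end{document}
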